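\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Joint Detection and Identification of a Change:\\[3pt]
A Short Proof without the Optimality Equation}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{\emph{Abstract--}This paper gives a short proof of the theorem of Dayanik, Goulding, and Poor on Bayesian detection and identification of a change in distribution. The theorem says that it is optimal to stop when the posterior distribution first enters a union of closed convex sets, one for each alternative. The proof uses two facts: the risk of a strategy is linear in the prior, and what remains of a strategy after some observations is again a strategy. It needs no backward induction, no optimality equation, and no result of optimal stopping theory. The optimality equation and an exponential bound on the truncation error follow as corollaries.}

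\section{Introduction}\label{sec:intro}

Suppose that independent observations $X_1,X_2,\ldots$ follow a known law $P_0$ before a hidden time $\theta$, and one of $M$ known laws $P_1,\ldots,P_M$ from that time on. An observer must decide when to raise an alarm and which of the $M$ laws to name. Delay, a premature alarm, and a wrong name all carry costs.

With one alternative this is Shiryaev's detection problem \cite{Shi}. With $\theta=0$ it is the testing problem of Wald and Wolfowitz \cite{WW} and of Arrow, Blackwell, and Girshick \cite{ABG}. Dayanik, Goulding, and Poor \cite{DGP07} solve the joint Bayesian problem, with full proofs in \cite{DGP08}. Their main result has two parts. Theorem~17 of \cite{DGP07} describes a stopping region made of $M$ closed convex sets. Theorem~19 shows that the first entrance time to this region is optimal, has finite mean, and stops the Snell envelope as a martingale. We prove both theorems in full, under the same hypotheses.

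The original proof builds truncated Snell envelopes with the theory in \cite{CRS}, expresses them as iterates of an integral operator, and passes to the limit to obtain the optimality equation. It then establishes concavity, continuity, and uniform convergence of the iterates. Shorter treatments of related problems avoid Snell envelopes; see Novikov \cite{Nov} and B\"auerle and Rieder \cite{BR}, and see \cite[Ch.~12]{Kri} for the structure of stopping regions. They still go through the optimality equation, which is obtained in \cite{Nov,BR} by solving every finite-horizon problem and taking a limit.

That equation consists of two inequalities. One says that the cost of continuing optimally can actually be achieved. To prove it one must construct strategies, by backward induction or by pasting together nearly optimal ones. The other says that no strategy which continues can cost less, and this holds simply because the remainder of a strategy is a strategy. We use only the second inequality. Moreover, a strategy enters the problem only through a vector of $M+1$ risks, so a single countable family of strategies serves for all priors. This settles all questions of measurability, and it lets us do without densities, the filtering recursion, and the Markov property of the posterior process.

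The ingredients are classical. Deducing convexity of stopping sets from linearity of the risk goes back to \cite{ABG,WW}. The principle that, for nonnegative costs, a one-step inequality implies optimality comes from Strauch's negative dynamic programming \cite{Str}. Dayanik and Goulding \cite{DG} treat the problem through a hidden Markov chain, as we do. The truncation estimate in Lemma~\ref{L:countable} is standard (compare \cite[Sec.~4]{Nov}), and the bound on the mean stopping time follows an observation in \cite{DGP07}. Our contribution is an arrangement in which these ingredients suffice. No result of the cited works is assumed.

In Sec.~\ref{sec:problem} we state the problem for an arbitrary prior, and in Sec.~\ref{sec:posterior} we compute the conditional risk of a strategy. In Sec.~\ref{sec:solution} we prove the two theorems. In Sec.~\ref{sec:consequences}, which the proof does not use, we recover the optimality equation, the continuity of the value function, and the truncation bound of \cite{DGP07}, the last in a sharper form.

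\section{Problem statement}\label{sec:problem}

Let $P_0,\ldots,P_M$ be probability measures on an arbitrary measurable space $(E,\mathcal E)$, and let $\Mh\triangleq\{1,\ldots,M\}$. Fix $p\in(0,1)$ and positive numbers $\nu_1,\ldots,\nu_M$ with sum one. Write $S^M$ for the simplex of probability vectors $\pi=(\pi_0,\ldots,\pi_M)$, and $e_0,\ldots,e_M$ for its vertices.

The regime in force at stage $n\ge0$ is a hidden Markov chain $\xi_n\in\{0\}\cup\Mh$. From state $0$ it moves to $i\in\Mh$ with probability $p\nu_i$ and stays at $0$ with probability $1-p$. Every $i\in\Mh$ is absorbing. Given the chain, the observations $X_n$, $n\geq1$, are independent with laws $P_{\xi_n}$. The change time is $\theta\triangleq\inf\{n\ge0\mid\xi_n\ne0\}$, and the change index is $\mu\triangleq\xi_\theta$.

Let $\P_\pi$ be the law of $(\xi,X)$ on the space of sequences when $\xi_0$ has distribution $\pi$. The model of \cite{DGP07}, in which $\P\{\theta=0\}=p_0\in[0,1]$, is the case $\pi=(1-p_0,p_0\nu_1,\ldots,p_0\nu_M)$.

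Put $\F_n\triangleq\sigma(X_1,\ldots,X_n)$, with $\F_0$ trivial. A \emph{strategy} $\delta=(\tau,d)$ is a pair of functions of $X$, with values in $\{0,1,\ldots,\infty\}$ and $\Mh$, such that $\{\tau=n,\,d=j\}\in\F_n$ for all finite $n$ and all $j$. Because $\F_0$ is trivial, either $\tau\equiv0$ and $d$ is constant, or $\tau\ge1$ everywhere.

Given costs $c>0$ and $a_{ij}\ge0$ ($i\in\{0\}\cup\Mh$, $j\in\Mh$) with $a_{jj}=0$, the \emph{Bayes risk} is
\[
R(\pi,\delta)\triangleq\E_\pi\bigl[c(\tau-\theta)^+ + a_{0d}\II{\tau<\theta}+a_{\mu d}\II{\theta\le\tau<\infty}\bigr].
\]
Since $\theta<\infty$ a.s., a strategy of finite risk stops a.s. Since $\P_\pi=\sum_i\pi_i\P_{e_i}$, the risk is linear in the prior:
\begin{equation}\label{E:linear}
R(\pi,\delta)=\sum_{i=0}^M\pi_i\,R(e_i,\delta),\qquad\text{where }0\cdot\infty=0 .
\end{equation}
The problem is to attain the first of the infima
\[
V(\pi)\triangleq\inf_\delta R(\pi,\delta),\qquad
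V^N(\pi)\triangleq\inf_{\delta:\,\tau\le N}R(\pi,\delta),\quad N\ge0 .
\]

Finally, let
\[
g(\pi)\triangleq c(1-\pi_0),\qquad h_j(\pi)\triangleq\sum_{i=0}^M\pi_ia_{ij},\qquad h\triangleq\min_{j\in\Mh}h_j,\qquad \|h\|\triangleq\max_{S^M}h .
\]
Stopping at once and naming $j$ has risk $h_j(\pi)$, while any strategy with $\tau\ge1$ has risk at least $c\,\P_\pi\{\theta=0\}=g(\pi)$. Hence
\begin{equation}\label{E:order}
0\le\min\{h,g\}\le V\le V^{N+1}\le V^N\le V^0=h\le h_j .
\end{equation}

\section{Posterior analysis and the conditional risk}\label{sec:posterior}

In this section we compute the conditional risk of a strategy in two ways. Fix $\pi\in S^M$, and let $\Pi_n$ be an $S^M$-valued version of the posterior distribution $\Pi_n^{(i)}\triangleq\P_\pi\{\xi_n=i\mid\F_n\}$. Relations between random variables hold $\P_\pi$-a.s.

Let $\delta=(\tau,d)$ be a strategy with $\tau\ge n$ everywhere. Its loss from stage $n$ onward is
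\begin{equation}\label{E:loss}
L_n(\delta)\triangleq\sum_{k\ge n}\bigl(c\,\II{\tau>k,\ \xi_k\ne0}+a_{\xi_kd}\,\II{\tau=k}\bigr),
\end{equation}
so that $R(\pi,\delta)=\E_\pi L_0(\delta)$. For $x\in E^n$, its \emph{remainder} after $x$ is
\[
\delta_x(y)\triangleq\bigl(\tau(x,y)-n,\ d(x,y)\bigr),\qquad y=(y_1,y_2,\ldots).
\]
This is again a strategy, because sections of measurable sets are measurable.

\begin{proposition}\label{P:restart}
For every strategy $\delta$ with $\tau\ge n$,
\[
\E_\pi[L_n(\delta)\mid\F_n]=R\bigl(\Pi_n,\delta_{(X_1,\ldots,X_n)}\bigr)\ge V(\Pi_n).
\]
\end{proposition}

\begin{proof}
Given $(X_1,\ldots,X_n)=x$ and $\xi_n=i$, the shifted pair $\bigl((\xi_{n+k})_{k\ge0},(X_{n+k})_{k\ge1}\bigr)$ has law $\P_{e_i}$, and $L_n(\delta)$ is $L_0(\delta_x)$ evaluated at that pair. By Tonelli's theorem, $\E_\pi[L_n(\delta)\mid\F_n,\xi_n]=R(e_{\xi_n},\delta_{(X_1,\ldots,X_n)})$. Condition on $\F_n$ and use \eqref{E:linear} to get the equality. The inequality is the definition of $V$.
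\end{proof}

For the second computation, condition the $k$th term of \eqref{E:loss} on $\F_k$. The result is $g(\Pi_k)\II{\tau>k}+h_d(\Pi_k)\II{\tau=k}$. So the best decision to pair with a stopping time $\tau\ge n$ is any rule $\tilde d$ with $h_{\tilde d}(\Pi_\tau)=h(\Pi_\tau)$ on $\{\tau<\infty\}$, for example the smallest such index. Summing over $k$ and applying Proposition~\ref{P:restart}, we obtain
\begin{equation}\label{E:lower}
J_n(\tau)\triangleq\E_\pi\Bigl[\,\sum_{k=n}^{\tau-1}g(\Pi_k)+\II{\tau<\infty}h(\Pi_\tau)\Bigm|\F_n\Bigr]
=\E_\pi[L_n(\tau,\tilde d)\mid\F_n]\ \ge\ V(\Pi_n).
\end{equation}

The Snell envelope is needed only because it appears in the statement of the theorem. It is defined by
\[
Y_n\triangleq-\sum_{k=0}^{n-1}g(\Pi_k)-h(\Pi_n),\qquad
\gamma_n\triangleq\esup_{\tau\in C_n}\E_\pi[Y_\tau\mid\F_n],
\]
where $C_n$ is the set of a.s.\ finite stopping times $\tau\ge n$ with $\E_\pi Y_\tau>-\infty$. For every a.s.\ finite stopping time $\tau\ge n$,
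\begin{equation}\label{E:YJ}
\E_\pi[Y_\tau\mid\F_n]=-\sum_{k=0}^{n-1}g(\Pi_k)-J_n(\tau).
\end{equation}
The case $n=0$ shows that $-V(\pi)=\sup_{\tau\in C_0}\E_\pi Y_\tau$ and $-V^N(\pi)=\sup_{\tau\le N}\E_\pi Y_\tau$. Thus $V$ and $V^N$ are the functions called $V_0$ and $V_0^N$ in \cite{DGP07}.

\section{Solution via a one-step inequality}\label{sec:solution}

In this section we show that equality holds in \eqref{E:lower} at the first entrance to the stopping region. For $j\in\Mh$ and $N\geq0$, the stopping regions and their pieces are
\[
\Gamma\triangleq\{V=h\},\qquad \Gamma^{(j)}\triangleq\Gamma\cap\{h=h_j\},\qquad
\Gamma_N\triangleq\{V^N=h\},\qquad \Gamma_N^{(j)}\triangleq\Gamma_N\cap\{h=h_j\}.
\]

\subsection{The value function as a countable infimum}

Call a strategy \emph{bounded} if $\tau\le N$ for some constant $N$.

\begin{lemma}\label{L:countable}
We have $V=\inf_NV^N$. Moreover, there is a countable set $\mathcal D$ of bounded strategies such that $V(\pi)=\inf_{\delta\in\mathcal D}R(\pi,\delta)$ for all $\pi\in S^M$. In particular, $V$ is concave and Borel measurable.
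\end{lemma}

\begin{proof}
Suppose that $R(\pi,\delta)<\infty$. Forcing $\delta$ to stop at stage $N$ and name $1$ on $\{\tau>N\}$ adds at most $\max_{i,j}a_{ij}\,\P_\pi\{\tau>N\}$ to its risk, and this tends to zero. So $V=\inf_NV^N$.

The vectors $(R(e_0,\delta),\ldots,R(e_M,\delta))$ of the bounded strategies form a subset of $\R^{M+1}$. Take a countable dense subset of it, and let $\mathcal D$ contain one bounded strategy for each of its points. By \eqref{E:linear}, passing from all bounded strategies to $\mathcal D$ does not change the infimum at any $\pi$.
\end{proof}

\subsection{The one-step inequality}

The next lemma comes from applying Proposition~\ref{P:restart} to one strategy at two consecutive stages.

\begin{lemma}\label{L:step}
For every $n\ge0$,
\[
V(\Pi_n)\ge g(\Pi_n)+\E_\pi[V(\Pi_{n+1})\mid\F_n]\qquad\text{on }\{\Pi_n\notin\Gamma\}.
\]
\end{lemma}

\begin{proof}
Take $\delta\in\mathcal D$ with $\tau\ge1$. Let $\delta'$ be the strategy that ignores $X_1,\ldots,X_n$ and then applies $\delta$ to $X_{n+1},X_{n+2},\ldots$. It never stops before stage $n+1$, and $\delta'_x=\delta$ for every $x\in E^n$. Proposition~\ref{P:restart}, at stage $n$ and then at stage $n+1$, gives
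\begin{align*}
R(\Pi_n,\delta)=\E_\pi[L_n(\delta')\mid\F_n]
&=g(\Pi_n)+\E_\pi[L_{n+1}(\delta')\mid\F_n]\\
&\ge g(\Pi_n)+\E_\pi[V(\Pi_{n+1})\mid\F_n].
\end{align*}
Since $\mathcal D$ is countable, this holds a.s.\ for all such $\delta$ at once. On $\{\Pi_n\notin\Gamma\}$ the other members of $\mathcal D$, which have $\tau\equiv0$, satisfy $R(\Pi_n,\delta)\ge h(\Pi_n)>V(\Pi_n)$. On that event, therefore, the infimum of the left-hand side over $\delta\in\mathcal D$ with $\tau\geq1$ is $V(\Pi_n)$.
\end{proof}

\subsection{The stopping region and the optimal strategy}

We now prove Theorems 17 and 19 of \cite{DGP07}, in that order.

\begin{theorem}\label{T:region}
For each $j\in\Mh$, the sets $\Gamma_N^{(j)}$, $N\ge0$, and $\Gamma^{(j)}$ are non-empty, closed, and convex, and
\[
\Gamma_0^{(j)}\supseteq\Gamma_1^{(j)}\supseteq\cdots\supseteq\bigcap_{N\ge1}\Gamma_N^{(j)}=\Gamma^{(j)}
\supseteq\bigl\{h_j\le\min\{h,g\}\bigr\}\ni e_j .
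\]
In addition,
\[
S^M=\Gamma_0\supseteq\Gamma_1\supseteq\cdots\supseteq\bigcap_{N\ge1}\Gamma_N=\Gamma=\bigcup_{j\in\Mh}\Gamma^{(j)}\supsetneqq\{e_1,\ldots,e_M\}.
\]
\end{theorem}

\begin{proof}
By \eqref{E:order} we have $\Gamma=\{h\le V\}$, $\Gamma_N=\{h\le V^N\}$, $\Gamma^{(j)}=\{h_j\le V\}$, and
\[
\Gamma_N^{(j)}=\{h_j\le V^N\}=\bigcap_{\delta:\,\tau\le N}\{\pi\in S^M\mid h_j(\pi)\le R(\pi,\delta)\}.
\]
By \eqref{E:linear}, each set on the right is cut out by a linear inequality with finite coefficients. So $\Gamma_N^{(j)}$ is closed and convex. Since $V^N$ decreases from $V^0=h$ to $V$, both sequences of sets decrease to the stated intersections, and $\Gamma_0=S^M$. In particular $\Gamma^{(j)}$ is closed and convex. The formula for the union holds because $h=\min_jh_j$.

The bound $V\ge\min\{h,g\}$ gives $\Gamma^{(j)}\supseteq\{h_j\le\min\{h,g\}\}$, and this set contains $e_j$ because $h_j(e_j)=0$. The same bound gives $\Gamma\supseteq\{h\le g\}$. As $h(e_1)=0<c=g(e_1)$, the set $\Gamma$ contains a neighborhood of $e_1$ in $S^M$, so the last inclusion is strict.
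\end{proof}

\begin{theorem}\label{T:optimal}
Let $\sigma\triangleq\inf\{n\ge0\mid\Pi_n\in\Gamma\}$, and let $d^*$ be any decision rule with $\Pi_\sigma\in\Gamma^{(d^*)}$ on $\{\sigma<\infty\}$. The following hold under $\P_\pi$, for every $\pi\in S^M$.
\begin{enumerate}
\item[(a)] For all $n\geq0$, $\gamma_n=-\sum_{k=0}^{n-1}g(\Pi_k)-V(\Pi_n)$ and $\gamma_{n\wedge\sigma}=\E_\pi[Y_\sigma\mid\F_n]$. In particular, $(\gamma_{n\wedge\sigma})_{n\ge0}$ is a martingale.
\item[(b)] The stopping time $\sigma$ and the strategy $(\sigma,d^*)$ are optimal: $R(\pi,(\sigma,d^*))=-\E_\pi Y_\sigma=V(\pi)$.
\item[(c)] $\E_\pi\sigma\le K\triangleq\|h\|/c+1/p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n$ and let $\rho_n\triangleq\inf\{k\ge n\mid\Pi_k\in\Gamma\}$, so that $\rho_0=\sigma$. Multiply the inequality of Lemma~\ref{L:step} at stage $k$ by $\II{\rho_n>k}$, condition on $\F_n$, and sum over $n\le k<N$. All terms are bounded, and the sum telescopes to
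\[
V(\Pi_n)\ge\E_\pi\Bigl[\,\sum_{k=n}^{(\rho_n\wedge N)-1}g(\Pi_k)+V(\Pi_{\rho_n\wedge N})\Bigm|\F_n\Bigr].
\]
Here $V(\Pi_{\rho_n\wedge N})\ge\II{\rho_n\le N}h(\Pi_{\rho_n})$, because $V\ge0$ everywhere and $V=h$ on $\Gamma$. Monotone convergence as $N\to\infty$ now gives $V(\Pi_n)\ge J_n(\rho_n)$. Together with \eqref{E:lower}, this yields
\begin{equation}\label{E:main}
J_n(\rho_n)=V(\Pi_n)\le J_n(\tau)\qquad\text{for every stopping time }\tau\ge n .
\end{equation}
All three claims follow from \eqref{E:main}.

(c) Each stage $k$ with $n\le k<\rho_n$ either precedes $\theta$ or adds $c$ to the loss. Hence $\rho_n-n\le(\theta-n)^++L_n(\rho_n,\tilde d)/c$. Given $\F_n$ and $\xi_n=0$, the time $\theta-n$ is geometric with mean $1/p$. Therefore
\begin{equation}\label{E:mean}
\E_\pi[\rho_n-n\mid\F_n]\le\frac1p+\frac{J_n(\rho_n)}{c}=\frac1p+\frac{V(\Pi_n)}c\le K .
\end{equation}
Take $n=0$.

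(b) The rule $d^*$ is a choice of $\tilde d$ for $\sigma$. So $R(\pi,(\sigma,d^*))=J_0(\sigma)=V(\pi)$, and this equals $-\E_\pi Y_\sigma$ by (c) and \eqref{E:YJ}.

(a) By \eqref{E:YJ}, \eqref{E:main}, and \eqref{E:mean}, the time $\rho_n$ belongs to $C_n$ and attains the essential supremum:
\[
\gamma_n=\E_\pi[Y_{\rho_n}\mid\F_n]=-\sum_{k=0}^{n-1}g(\Pi_k)-V(\Pi_n).
\]
On $\{\sigma\ge n\}\in\F_n$ we have $\rho_n=\sigma$, and so $\gamma_{n\wedge\sigma}=\E_\pi[Y_\sigma\mid\F_n]$. On $\{\sigma<n\}$ we have $V(\Pi_\sigma)=h(\Pi_\sigma)$, and so $\gamma_{n\wedge\sigma}=Y_\sigma=\E_\pi[Y_\sigma\mid\F_n]$. Finally, $Y_\sigma\le 0$ is integrable by (b).
\end{proof}

\section{Consequences and special cases}\label{sec:consequences}

The main theorems are now proved. The facts about $V$ that precede them in \cite{DGP07} can be deduced from the same formulas.

\subsection{The optimality equation}

\begin{corollary}\label{C:bellman}
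For every $\pi\in S^M$, $V(\pi)=\min\{h(\pi),\,g(\pi)+\E_\pi V(\Pi_1)\}$.
\end{corollary}

\begin{proof}
By \eqref{E:main}, $V(\pi)\le J_0(\rho_1)=g(\pi)+\E_\pi J_1(\rho_1)=g(\pi)+\E_\pi V(\Pi_1)$. Lemma~\ref{L:step} with $n=0$ gives equality off $\Gamma$. Also $V\le h$, with equality on $\Gamma$.
\end{proof}

For computation, let $f_i$ be the density of $P_i$ with respect to a dominating measure. Given $\F_n$, the pair $(\xi_{n+1},X_{n+1})$ has density $(i,x)\mapsto D_i(\Pi_n,x)$, where $D_0(\pi,x)\triangleq(1-p)\pi_0f_0(x)$ and $D_i(\pi,x)\triangleq(\pi_i+\pi_0p\nu_i)f_i(x)$ for $i\in\Mh$. By Bayes' formula, $\Pi^{(i)}_{n+1}$ is proportional to $D_i(\Pi_n,X_{n+1})$. This is the recursion of \cite{DGP07}, and $\E_\pi V(\Pi_1)$ is the quantity written there as $(\mathbb TV_0)(\pi)$.

\subsection{Truncation and continuity}

The first term of the minimum below gives the bound of \cite{DGP07}. The second shows that the error is in fact exponentially small. It comes from the familiar fact that a bounded mean residual time forces a geometric tail.

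\begin{corollary}\label{C:rate}
For every $N\ge1$ and $\pi\in S^M$,
\[
0\le V^N(\pi)-V(\pi)\le\|h\|\,K\,\min\Bigl\{\frac1N,\ \Bigl(1-\frac1K\Bigr)^N\Bigr\}.
\]
The functions $V^N$ and $V$ are concave and continuous on $S^M$.
\end{corollary}

\begin{proof}
We have $V^N(\pi)\le J_0(\sigma\wedge N)\le V(\pi)+\|h\|\,\P_\pi\{\sigma>N\}$. Markov's inequality bounds the probability by $K/N$.

Next let $t_n\triangleq\E_\pi(\sigma-n)^+$, so that $t_0\le K$. Since $\sigma=\rho_n$ on $\{\sigma>n\}$, \eqref{E:mean} gives $t_n\le K\,\P_\pi\{\sigma>n\}=K(t_n-t_{n+1})$. Thus $t_{n+1}\le(1-1/K)t_n$, where $K>1$, and so $\P_\pi\{\sigma>N\}\le t_N\le K(1-1/K)^N$.

By \eqref{E:linear}, $V^N$ is an infimum of linear functions with coefficients in $[0,\,cN+\max_{i,j}a_{ij}]$. It is therefore concave and Lipschitz, and $V$ is the uniform limit of these functions.
\end{proof}

\subsection{Change detection and hypothesis testing}

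Take $M=1$ and $a_{01}=1$. By Theorem~\ref{T:region}, $\Gamma$ is a closed subinterval of $S^1$ containing the endpoint $e_1$. So $\sigma$ stops when the posterior probability of a change first reaches a threshold, which is Shiryaev's rule \cite{Shi}.

Take instead $\pi_0=0$. Then $\theta=0$, and $\Pi$ stays on the face $\{\pi_0=0\}$ of the simplex. Theorems~\ref{T:region} and~\ref{T:optimal} then give the Bayes sequential test of $M$ hypotheses, with its $M$ convex acceptance regions \cite{WW,ABG}.

\end{document}
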